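\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Crystal Melting, Flops and Cores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heckman and Vafa argued that when $n$ is infinite, geometry preserving flops of the orbifold $\C^3/\Z_n\times\Z_n$ generate exactly the molten crystals. We determine what such flops generate at finite $n$, and on every other toric Calabi-Yau threefold. The answer is the set of crystals obeying a hook condition which generalizes the one for $n$-core partitions. These are also the isolated reduced points in the moduli space of D6-brane bound states, and each is reached from the empty room by spherical twists which only melt atoms. For $\C^3/\Z_n\times\Z_n$ their partition function first departs from that of crystal melting at order $q^n$, and they carry a vanishing fraction of the crystal entropy.
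\end{abstract}

\section{Introduction}

Dualities which return a string background to itself can act nontrivially on its branes. Starting from one supersymmetric configuration they produce many others, some of which are again supersymmetric. It is natural to ask how much of a BPS spectrum arises in this way.

Crystal melting is a setting where this question is sharp. Plane partitions compute the topological string on $\C^3$ and count bound states with a D6-brane \cite{ORV,INOV}. More generally, a consistent dimer model defines a crystal whose molten configurations are the torus fixed bound states of a D6-brane with D4-, D2- and D0-branes on the corresponding toric Calabi-Yau threefold \cite{Sz,MR,OY}.

Heckman and Vafa \cite{HV} proposed that for $\C^3/\Z_n\times\Z_n$ with $n\to\infty$, the plane partitions are precisely the black hole charge configurations generated from the empty room by flops which preserve the geometry. Their argument requires $n$ to be infinite, and it discards further images of the empty room by means of a conjectured decay. They suggested an extension to other toric geometries, but did not determine the spectrum at finite $n$.

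Later work has described particular dualities in detail. Seiberg dualities relate different crystals \cite{CJ,AS}, and in \cite{AS} shifts of the compact $B$-field were identified with sequences of dualities which return the quiver to itself. On the algebraic side, certain ideals in Calabi-Yau algebras are known to define derived symmetries \cite{IR,DW,CBK,Go}. In two dimensions there is a complete classification of these ideals \cite{IR,BIRS}. To our knowledge, no criterion has been given in three dimensions for a bound state to be dual to the empty room.

In this note we give such a criterion for every toric Calabi-Yau threefold. Let $A$ be the algebra of a consistent dimer model and let $P$ be the projective module which represents the D6-brane. A bound state is a submodule $I\subset P$ of finite codimension. With the terminology of section \ref{sec:3d}, our main result is that \textit{the following four conditions on $I$ are equivalent:}
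\begin{enumerate}
\item[(i)] \textit{$I\simeq\Phi(P)$ for some autoequivalence $\Phi$ of the derived category.}
\item[(ii)] \textit{$\Hom(I,P/I)=0$, so that $I$ is an isolated reduced point of its moduli space.}
\item[(iii)] \textit{$I$ is a molten crystal without hooks.}
\item[(iv)] \textit{There is a chain of molten crystals $P=I_0\supset I_1\supset\dots\supset I_r=I$ in which each $I_j$ is the spherical twist of $I_{j-1}$ along a spherical module. Each step melts disjoint translates of a single cluster of atoms.}
\end{enumerate}
We call such a state a core. Condition (i) allows every conceivable geometry preserving duality, while (iv) allows only Picard-Lefschetz type transformations which melt atoms. The answer is therefore the same for any notion of flop between these extremes. We use the standard dictionary between branes and modules to pose the problem, and no further physical assumption enters the proof.

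The correspondence of \cite{HV} is recovered as a limit, now for all toric geometries. For $\C^3/\Z_n\times\Z_n$ we also find exactly where it breaks down. The generating function of cores is
\begin{equation}
Z_{flop}(q)=\prod_{k\geq1}(1-q^k)^{-k}-3q^n+O(q^{n+1}),\qquad n\geq2.\label{threshold}
\end{equation}
At fixed $n$, the entropy of cores with at most $V$ boxes is $O((V/\log V)^{2/3})$, whereas that of all crystals grows like $V^{2/3}$.

Section \ref{sec:2d} recalls the two dimensional case. In section \ref{sec:3d} we set up the three dimensional problem and show that (i) implies (ii) and that (ii) is equivalent to (iii). Section \ref{sec:melt} proves the main implication, from (ii) to (iv). In section \ref{sec:ens} we study the ensemble of cores, and we close with some open questions. Two computations are deferred to the appendices.

\section{2d Crystals and Cores}\label{sec:2d}

The material in this section is known and serves only as a guide. For $\C^2/\Z_n$, color the box $(a,b)$ of a Young diagram by $a-b$ modulo $n$. Flops generate the affine Weyl group, and the orbit of the empty diagram consists of the $n$-cores. These are the diagrams with no hook length divisible by $n$ \cite{JK}. Their generating function is
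\begin{equation}
\prod_{k\geq1}\frac{(1-q^{nk})^n}{1-q^k},
\end{equation}
which tends to the partition function of 2d crystal melting as $n\to\infty$.

The $n$-cores are also the isolated points of the equivariant Hilbert scheme. If $d_i$ is the number of boxes of color $i$, the tangent space has dimension
\begin{equation}
2d_0-\sum_i(d_i-d_{i+1})^2,
\end{equation}
and this vanishes exactly for the $n$-cores; see \cite{BG} for a recent account. The ideals corresponding to the Weyl group were constructed in \cite{IR,BIRS}.

Two features make this case tractable. The Euler form is symmetric, so that rigidity can be read off from the charge, and the root system organizes the flops. In three dimensions the Euler form is antisymmetric and neither tool is available.

\section{3d Crystals and Cores}\label{sec:3d}

In subsection \ref{sub:setup} we fix the class of theories and say what we mean by states and flops. Subsection \ref{sub:rigid} shows that flops produce only rigid states, and subsection \ref{sub:hooks} translates rigidity into a condition on the crystal.

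\subsection{States and Flops}\label{sub:setup}

Let $X$ be a toric Calabi-Yau threefold described by a dimer model on $T^2$, with quiver $Q$, superpotential $W$ and algebra $A=\C Q/(\partial W)$. We assume the model is consistent, meaning that every edge lies in a perfect matching and that paths in $A$ obey the cancellation law. We use two established consequences of consistency \cite{MR,Da}.

The first concerns the grading. Let $\Lambda$ be the free abelian group obtained from $\Z^{Q_1}$ by requiring all terms of $W$ to have a common weight $\kappa$. Then $A$ is $\Lambda$-graded, and two paths with the same starting node are equal in $A$ exactly when they have the same weight. Fix a node $0$ and put $P=Ae_0$. This module has a basis labelled by the set $\Delta$ of weights of paths starting at $0$. The elements of $\Delta$ are the atoms.

Allowing arrows to be traversed backwards gives a larger set, whose elements we call sites. The color of a site is the node where its path ends. A site $v$ is adjacent to $v+a$ for each arrow $a$ leaving that node. The sites of color $0$ form a lattice $M$, which acts on all sites by color preserving translations. The sites over one face of the planar tiling form a line $v+\Z\kappa$, and the atoms among them form a half-line.

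For an abelian orbifold $\C^3/\Gamma$, the $A$-modules are the $\Gamma$-equivariant $\C[x,y,z]$-modules. The sites are $\Z^3$, the atoms are $\Z^3_{\geq0}$, and $M$ consists of the exponents of invariant Laurent monomials. For $\Gamma=\Z_n\times\Z_n$, the lattice $M$ consists of the vectors whose three coordinates agree modulo $n$.

The second consequence is that $A$ is a Calabi-Yau algebra of dimension three. It has global dimension three, and every finite dimensional module $Z$ lies in the derived category $\mathcal D$ of perfect complexes. For any module $L$ one has \cite[Lemma 4.1]{Ke}
\begin{equation}
\Ext^j(L,Z)\simeq\Ext^{3-j}(Z,L)^*.\label{serre}
\end{equation}
We write $\chi(L,Z)=\sum_j(-1)^j\dim\Ext^j(L,Z)$.

A \textit{state} is a submodule $I\subset P$ of finite codimension, and its charge $d$ is the dimension vector of $P/I$. These are the stable D6-brane bound states in the chamber counted by crystals \cite{Sz,MR,OY}. The tangent space to their moduli space at $I$ is $\Hom(I,P/I)$. A \textit{molten crystal} is a graded state. It is spanned by a set of atoms $U$, whose finite complement $\pi=\Delta\setminus U$ is the set of melted atoms. The empty room is $I=P$.

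A duality which preserves the geometry acts as an autoequivalence of $\mathcal D$. The basic examples come from spherical modules, which are the finite dimensional modules $E$ with $\End(E)=\C$ and $\Ext^1(E,E)=0$. By \cite{ST}, each defines an autoequivalence $\T_E$ through the triangle
\begin{equation}
\T_E(L)\to L\to\RHom(L,E)^*\otimes E.\label{twist}
\end{equation}
This is the spherical twist, in the orientation called the dual twist in \cite{ST}. On charges it acts by the Picard-Lefschetz formula $d\mapsto d+\chi(I,E)\dim E$.

When $E$ is the fractional brane $S_F$ of a node $F$ without loops, we speak of a single node flop. It changes only $d_F$, by
\begin{equation}
\chi(I,S_F)=\delta_{F,0}+\sum_{G\to F}d_G-\sum_{F\to G}d_G.
\end{equation}
To compare with \cite{HV}, let $h_F$ be the height function of the empty room on the infinite honeycomb. It satisfies $\sum_{G\to F}h_G-\sum_{F\to G}h_G=3\delta_{F,0}$. The ranks $N_F=h_F+3d_F$ therefore change by $\sum_{G\to F}N_G-\sum_{F\to G}N_G$, which is the transformation $S_R^2$ of that paper. Their empty room thus has the intersection numbers of three D6-branes, and $P$ is its natural replacement at finite $n$.

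\subsection{Rigid States}\label{sub:rigid}

From now on a \textit{core} means a state with $\Hom(I,P/I)=0$. Let $I$ be any state and put $N=P/I$. For $j\geq1$ we have $\Ext^j(I,-)=\Ext^{j+1}(N,-)$, so equation (\ref{serre}) gives for finite dimensional $Z$:
\begin{equation}
\Ext^1(I,Z)\simeq\Ext^1(Z,N)^*,\qquad \Ext^2(I,Z)\simeq\Hom(Z,N)^*,\qquad\Ext^3(I,Z)=0.\label{exts}
\end{equation}
In the same way $\Ext^1(I,P)=0$, $\Ext^2(I,P)\simeq\Hom(P,N)^*$ and $\Ext^3(I,I)=0$.

Now apply $\Hom(-,N)$ and $\Hom(I,-)$ to $0\to I\to P\to N\to0$. This yields two exact sequences:
\begin{gather}
0\to\Hom(N,N)\to\Hom(P,N)\to\Hom(I,N)\to\Ext^1(N,N)\to0,\label{seq1}\\
0\to\Ext^1(N,N)^*\to\Ext^2(I,I)\to\Hom(P,N)^*\to\Hom(N,N)^*\to0.
\end{gather}
Comparing them, we find
\begin{equation}
\dim\Ext^2(I,I)=\dim\Hom(I,N).
\end{equation}
If $I\simeq\Phi(P)$, the left side equals $\dim\Ext^2(P,P)=0$. Hence: \textit{Every state which is dual to the empty room is a core.} For later use, (\ref{exts}) and (\ref{seq1}) also show that a core satisfies
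\begin{equation}
\Ext^1(I,N)\simeq\Ext^1(N,N)^*=0.\label{coreext}
\end{equation}

\subsection{Hooks}\label{sub:hooks}

We first check that a core is a molten crystal. Given a linear function $\xi$ on $\Lambda$, let $D_\xi$ multiply a vector of weight $\lambda$ by $\xi(\lambda)$. For an arrow $a$ we have $D_\xi(au)=aD_\xi(u)+\xi(a)au$. Thus $u\mapsto D_\xi(u)$ defines a module map $I\to P/I$. For a core this map vanishes. So $I$ is preserved by every $D_\xi$ and is graded.

Next consider a molten crystal with $\Delta=U\sqcup\pi$. For $\alpha\in M$, define a \textit{hook} of weight $\alpha$ to be a connected component of
\begin{equation}
(U+\alpha)\setminus U
\end{equation}
which is contained in $\pi$. For $\C^3$ such components are known to describe the tangent space of the Hilbert scheme \cite{RS}, and the argument carries over as follows.

The space $\Hom(I,N)$ is graded by $M$. A linear map of weight $\alpha$ sends the atom $v-\alpha\in U$ to $f(v)$ times the atom $v$, where $f$ is a function on $U+\alpha$ which vanishes outside $\pi$. It is a module map exactly when $f(v+a)=f(v)$ whenever $v\in U+\alpha$ and $v+a\in\pi$.

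If $v+a$ is not an atom, then neither is $v$, and both values of $f$ vanish. If $v+a\notin U$, then $v\notin U$. The condition therefore says that $f$ is constant on each component of $(U+\alpha)\setminus U$. It can be nonzero on a component only if that component is a hook, so the hooks form a basis of $\Hom(I,N)$. We conclude: \textit{The cores are exactly the molten crystals without hooks.}

\section{Flops and Melting}\label{sec:melt}

We now show that every core is reached by spherical twists. In subsection \ref{sub:steps} we break the passage from the empty room into minimal steps and show that the atoms melted in one step are built from a single module $E$. In subsection \ref{sub:sph} we prove that $E$ is spherical and that the step is the twist along $E$.

\subsection{Minimal Steps}\label{sub:steps}

For two cores, write
\begin{equation}
I'\preceq I\qquad\text{if}\qquad I'\subset I\quad\text{and}\quad\Hom(I',P/I)=0.
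\end{equation}
Every core satisfies $I'\preceq P$. Call $I'\preceq I$ a minimal step if $I'\neq I$ and no third core $J$ satisfies $I'\preceq J\preceq I$. By induction on $\dim I/I'$, any pair $I'\preceq I$ can be refined to a finite chain of minimal steps. We do not need $\preceq$ to be transitive.

The analysis of a minimal step is modelled on the labelling of minimal inclusions of torsion classes by bricks \cite{BCZ,DIRRT}. Fix such a step and put
\begin{equation}
N=P/I,\qquad Y=I/I'.
\end{equation}
Both are graded by subsection \ref{sub:hooks}. Let $E$ be the image of a nonzero homogeneous endomorphism of $Y$ of least rank. By minimality, every nonzero homogeneous endomorphism of $E$ is invertible, and hence has weight zero. It follows that $\End(E)=\C$. Since $E$ is both a submodule of $P/I'$ and a quotient of $I$, we have
\begin{equation}
\Hom(I',E)=0,\qquad\Hom(E,N)=0,\qquad\Hom(I',N)=0.\label{van}
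\end{equation}
We use the minimality of the step twice.

First we enlarge $I'$. Start from $J=I'$. As long as there is a nonzero map from $I'$ or $E$ to $P/J$, replace $J$ by the preimage in $P$ of its image. The process stops because $P/I'$ is finite dimensional, and at the end $\Hom(I'\oplus E,P/J)=0$. The resulting $J$ is filtered by quotients of $I'$ and $E$. So $\Hom(J,Z)=0$ whenever $\Hom(I'\oplus E,Z)=0$.

Taking $Z=P/J$ shows that $J$ is a core, and clearly $I'\preceq J$. Taking $Z=N$ shows that $J\preceq I$. Also $J\neq I'$, because $E\subset P/I'$. Therefore $J=I$, and for any module $Z$:
\begin{equation}
\Hom(I',Z)=\Hom(E,Z)=0\quad\Longrightarrow\quad\Hom(I,Z)=0.\label{first}
\end{equation}

Second we shrink $I$. Start from $K=I$. As long as there is a nonzero map from $K$ to $E$ or $N$, replace $K$ by its kernel. By (\ref{van}), $K$ always contains $I'$, so the process stops with $\Hom(K,E\oplus N)=0$. Both $I/K$ and $P/K$ are filtered by submodules of $E$ and $N$. Hence $K$ is a core with $I'\preceq K\preceq I$. Also $K\neq I$, because $I$ maps onto $E$. Therefore $K=I'$, and $Y$ is filtered by submodules of $E$ and $N$.

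We now combine the two facts. Let $Z$ be any nonzero quotient of $Y$ with a filtration $0=Z_0\subset Z_1\subset\cdots$ whose factors are submodules of $E$ or $N$. By (\ref{van}) we have $\Hom(I',Z)=0$, while $\Hom(I,Z)\neq0$. So (\ref{first}) supplies a nonzero map $f:E\to Z$.

Let $Z_j$ be the first term which contains $f(E)$. Since $\Hom(E,N)=0$, the factor $Z_j/Z_{j-1}$ is a submodule of $E$. The induced map $E\to Z_j/Z_{j-1}\subset E$ is nonzero, and so is an isomorphism. Thus $f$ is injective and $Z_j=Z_{j-1}\oplus f(E)$. The quotient $Z/f(E)$ again has a filtration of the stated type. Starting from $Z=Y$ and iterating, we find that \textit{$Y$ is an iterated extension of copies of $E$.} Let $c$ be the number of copies.

\subsection{Spherical Clusters}\label{sub:sph}

By (\ref{exts}) and (\ref{van}), every iterated extension $Z$ of copies of $E$ satisfies
\begin{equation}
\Ext^2(I,Z)=\Ext^3(I,Z)=0,\qquad\Hom(I,Z)=\Hom(Y,Z).\label{filt}
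\end{equation}
For $Z=Y$ the first Ext group vanishes as well. Indeed, $0\to I'\to I\to Y\to0$ gives the exact sequence
\begin{equation}
\Hom(I',N)\to\Ext^1(Y,N)\to\Ext^1(I,N),
\end{equation}
whose outer terms vanish by (\ref{van}) and (\ref{coreext}). Then (\ref{exts}) gives
\begin{equation}
\Ext^1(I,Y)=0.\label{extY}
\end{equation}
Consequently $c\,\chi(I,E)=\chi(I,Y)=\dim\End(Y)>0$, so that $\chi(I,E)\geq1$.

Suppose that $\Ext^1(E,E)\neq0$. In appendix A we show that some first order deformation of $E$ then extends to all orders. This gives for every $m$ an iterated extension $E_m$ of $m$ copies of $E$ with $\dim\Hom(E,E_m)=1$. Using (\ref{filt}),
\begin{equation}
m\leq m\,\chi(I,E)=\chi(I,E_m)\leq\dim\Hom(Y,E_m)\leq c\,\dim\Hom(E,E_m)=c.
\end{equation}
This is false for $m>c$. Hence $E$ is spherical and $Y\simeq E^{\oplus c}$.

Equations (\ref{filt}) and (\ref{extY}) now say that $\RHom(I,E)=\Hom(Y,E)=\C^c$, concentrated in degree zero. The second map in the triangle (\ref{twist}) is therefore the quotient map $I\to Y$, and
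\begin{equation}
I'\simeq\T_E(I).
\end{equation}
A homogeneous basis of $\Hom(Y,E)$ identifies $Y$ with a direct sum of $c$ shifts in weight of $E$. Since each weight space of $Y$ has dimension at most one, the newly melted atoms form $c$ disjoint translates of the cluster underlying $E$.

Applying this to a chain of minimal steps which refines $I\preceq P$ shows that (ii) implies (iv). Since (iv) obviously implies (i), the proof of the main result is complete: \textit{On any toric Calabi-Yau threefold, the states generated from the empty room by geometry preserving flops are exactly the molten crystals without hooks.}

\subsection{Other Framings}

The proof that (i) and (ii) are equivalent, and that every core is reached by twists through cores, used only that $P$ is a finitely generated graded projective module. It therefore applies to any stack of D6-branes.

Taking $P=A$ gives a three dimensional counterpart of the classification in \cite{IR,BIRS}. A tilting module has $\Ext^2(I,I)=0$, and the image of $A$ under an autoequivalence is tilting. Thus: \textit{A left ideal $I\subset A$ of finite codimension is a tilting module if and only if $\Hom(I,A/I)=0$, and every such ideal is obtained from $A$ by spherical twists.}

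\subsection{Repeated Flops}

We can also identify the extra configurations which arise in \cite{HV} from repeating a flop. Let $I'=\T_E(I)$ with $I/I'\simeq E^{\oplus c}$ as above. From (\ref{twist}) we have $\T_E(E)=E[2]$, so for every integer $k$ there is a triangle
\begin{equation}
\T_E^{k+1}(I)\to\T_E^k(I)\to E^{\oplus c}[2k].
\end{equation}
Induction on $|k|$ with the long exact sequence gives the cohomology of $\T^k_E(I)$. For $k\geq2$ it is $I'$ in degree $0$ and $E^{\oplus c}$ in degrees $-1,-3,\dots,3-2k$. For $k\leq-1$ it is $I$ in degree $0$ and $E^{\oplus c}$ in degrees $2,4,\dots,-2k$.

So unless $k$ is $0$ or $1$, the object $\T_E^k(I)$ is not a module, even after a shift. It is absent from the quiver spectrum for every choice of Fayet-Iliopoulos parameters. This statement concerns the objects themselves, since at finite $n$ their charges may be shared by unrelated states.

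\section{Ensembles of Cores}\label{sec:ens}

Let $Z_{flop}=\sum q^{|\pi|}$, where the sum runs over cores. We first show that cores control the crystal at zero temperature, and then compare $Z_{flop}$ with the full partition function.

\subsection{Ground States}

Assign real chemical potentials $\theta_F$ to the nodes, and suppose that the energy $\theta\cdot d$ attains a minimum on the set of states. We use the standard argument for vertices of submodule polytopes \cite{BKT,Fei}. Choose a minimizer $I$ for which $\dim P/I$ is least. Every nonzero submodule of $P/I$ then has negative energy, and every finite dimensional quotient of $I$ has nonnegative energy. The image of a map $I\to P/I$ must therefore vanish, so $I$ is a core.

The main result now gives: \textit{Whenever a ground state exists, there is one which is generated by flops.} In particular, any charge which is the unique minimizer of some $\theta$ belongs to the flop orbit of the empty room. In this sense the orbit plays the role of the extremal weights of a representation.

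\subsection{The Large $n$ Limit}

Enlarging the unit cell of a dimer model to an $n\times n$ block gives the orbifold of $X$ by $\Z_n\times\Z_n$. The atoms and the molten crystals stay the same, and only the coloring becomes finer. Appendix B shows that \textit{for any $X$, any given molten crystal is reached by single node flops, one atom at a time, once $n$ is large enough.} This proves the correspondence of \cite{HV} for all toric geometries, including the conifold case suggested there.

For $X=\C^3$ the same appendix gives the sharp range. Every plane partition with at most $n$ boxes is reached by single node flops, except for the three straight columns of length $n$. These columns are not cores. For instance, the column $\{1,x,\dots,x^{n-1}\}$ is itself a hook of weight $(-n,0,0)$. This establishes equation (\ref{threshold}).

\subsection{Entropy at Finite $n$}

Let $\Gamma\subset SL(3,\C)$ be a finite abelian group and let $\ell$ be a multiple of $|\Gamma|$, so that $\ell\Z^3\subset M$. Cover the octant by the closed cubes $[0,\ell]^3+\ell v$ with $v\in\Z^3_{\geq0}$.

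Suppose a core $\pi$ has the same pattern on the boundaries of two such cubes $B$ and $B+\alpha$. Then $(U+\alpha)\setminus U$ misses the boundary of $B+\alpha$. Any component which met the interior would be trapped there and would be a hook. The same holds with the two cubes exchanged. So $\pi$ has the same pattern throughout both cubes.

A core is therefore determined by its intersection with the grid planes, together with a table which assigns an interior to each boundary pattern. On each face of a cube the pattern is a Young diagram in a square of side $\ell+1$. There are thus at most $4^{6(\ell+1)}$ boundary patterns, and the logarithm of the number of tables is $O(\ell^34^{6\ell})$.

Now assume $|\pi|\leq V$. The slice $x=0$ is an ordinary partition with at most $V$ boxes. The slices $x=\ell,2\ell,\dots$ stack up to a plane partition with at most $V/\ell$ boxes, because slices decrease with $x$. The other two directions are alike. The logarithms of the numbers of partitions and plane partitions of size at most $V$ grow like $V^{1/2}$ and $V^{2/3}$, respectively \cite{Wr}. Hence
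\begin{equation}
\log\#\{\text{cores with }|\pi|\leq V\}=O\big(V^{1/2}+(V/\ell)^{2/3}+\ell^34^{6\ell}\big).
\end{equation}
For large $V$, take $\ell$ to be the largest multiple of $|\Gamma|$ below $(\log V)/20$. Then $4^{6\ell}<V^{0.42}$, and we obtain: \textit{For fixed $\Gamma$, the entropy of cores with at most $V$ boxes is $O((V/\log V)^{2/3})$.} Flops account for every crystal when $n\to\infty$ is taken first, and for a vanishing fraction of the entropy when $V\to\infty$ is taken first.

\subsection{Examples}

\textit{Infinite families.} Suppose $w\in\mathbb Q^3$ has positive entries with sum one and $w\cdot M\subset\Z$. Such a $w$ is an interior point of the toric diagram, and one exists for $\Z_n\times\Z_n$ when $n\geq3$. We claim that for every $k$,
\begin{equation}
\pi=\{m\in\Z_{\geq0}^3: w\cdot m<k\}\label{simplex}
\end{equation}
is a core.

Let $m\in\pi\cap(U+\alpha)$. Then $j=w\cdot\alpha$ is a negative integer, so some coordinate of $\alpha$ is negative, say $\alpha_1$. The slab of sites $v\geq\alpha$ with $k+j\leq w\cdot v<k$ contains $m$ and lies in $(U+\alpha)\setminus U$. From a site of the slab with $v_1\geq0$, decrease $v_1$ by one if this stays in the slab. Otherwise increase $v_2$ by one, which stays in the slab because $w_1+w_2<1$. Eventually we reach $v_1=-1$. The component of $m$ therefore leaves $\pi$ and is not a hook.

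\textit{The orbifold $\C^3/\Z_3$.} For the diagonal action, the operators $x_i\partial_j$ commute with $\Gamma$ and define module maps $I\to P/I$. A core is thus invariant under $\mathfrak{gl}_3$, and so is a power of the ideal $(x,y,z)$. All such powers are of the form (\ref{simplex}). We obtain the exact result
\begin{equation}
Z_{flop}=\sum_{k\geq0}q^{k(k+1)(k+2)/6}.
\end{equation}

\textit{Composite clusters.} For every $n\geq2$, some core of $\C^3/\Z_n\times\Z_n$ requires a cluster of more than one atom in condition (iv). Consider a partition in the plane $x=0$, with ideal $I=(x)+J$. Before imposing $\Gamma$-invariance, the tangent space is $\Hom_{\C[y,z]}(J,N)\oplus x^{-1}N$. By \cite{ES}, a box $(0,b,c)$ with arm $a$ along $y$ and leg $l$ along $z$ contributes the weights
\begin{equation}
(0,-a-1,l),\qquad(0,a,-l-1),\qquad(-1,b,c).
\end{equation}
The partition is therefore a core exactly when no box has $(a,l)\equiv(-1,0)$, $(a,l)\equiv(0,-1)$ or $(b,c)\equiv(-1,-1)$ modulo $n$.

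Take columns of height $(n-b)(n-1)$ for $b=0,\dots,n-1$. A box of arm $a$ has $a(n-1)\leq l<(a+1)(n-1)$, and the last column has height $n-1$. None of the three congruences occurs, so this is a core.

Its corners have distinct colors, so a final melting step at a single node would add just one corner. Removing the corner of a column $b\geq1$ leaves a box with $(a,l)=(0,n-1)$. Removing the corner of column $0$ leaves a box with $(a,l)=(n-1,n(n-2))$. In neither case is the result a core.

\section{Conclusions}

We have determined the bound states which geometry preserving flops generate from the empty room on any toric Calabi-Yau threefold. They are the rigid states, they are recognized by a hook condition, and each can be produced by melting spherical clusters. The correspondence of \cite{HV} between flops and all molten crystals is the limit in which no hook fits inside the crystal.

Several questions remain. We have no closed formula for $Z_{flop}$ for general $n$, and we do not expect the entropy bound to be sharp. The examples suggest that the number of cores may grow only polynomially with the volume.

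Our last example shows that single node flops which only melt atoms do not reach every core. We have not decided whether they suffice when arbitrary intermediate complexes are allowed.

Finally, our flops are symmetries of the derived category. It would be interesting to locate the points of K\"ahler moduli space at which the clusters of section \ref{sec:melt} become massless.

\appendix

\section*{Appendix A: Perfect Matchings and Deformations}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}

This appendix constructs the modules $E_m$ of subsection \ref{sub:sph}. Write $s(a)$ and $t(a)$ for the start and end of an arrow. The self-dual bimodule resolution of $A$ \cite{MR,Da} shows that $\Ext^*(L,L')$ is the cohomology of
\begin{equation}
\begin{split}
\bigoplus_F\Hom(L_F,L'_F)&\to\bigoplus_a\Hom(L_{s(a)},L'_{t(a)})\\
&\to\bigoplus_a\Hom(L_{t(a)},L'_{s(a)})\to\bigoplus_F\Hom(L_F,L'_F).
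\end{split}\label{complex}
\end{equation}
For $L=L'=E$ with arrow matrices $E_a$, the first map is an infinitesimal gauge transformation and the second is the linearization of the relations $\partial_aW$. The third is $\psi\mapsto\sum_a[E_a,\psi_a]$. The duality between $\Ext^1$ and $\Ext^2$ is induced by $\sum_a\mathrm{Tr}(\phi_a\psi_a)$.

Let $E$ be a finite dimensional graded module with $\End(E)=\C$ and $\Ext^1(E,E)\neq0$. Choose a perfect matching of the dimer model on $T^2$. Give degree one to its arrows and degree zero to all others. This defines a $\Z$-grading of $A$ and $E$ in which $W$ has degree one.

Say that a 1-cochain $\phi$ has level $k$ if each $\phi_a$ has degree $\deg a-k$. Say that a 2-cochain $\psi$ has level $k$ if each $\psi_a$ has degree $1-\deg a-k$. The differential preserves the level, and the trace pairing gives
\begin{equation}
\Ext^2(E,E)_k\simeq\Ext^1(E,E)_{1-k}^*.
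\end{equation}
Among the levels occurring in $\Ext^1(E,E)$, choose $k$ with $|3k-1|$ maximal. For every integer $m\geq2$,
\begin{equation}
|3(1-mk)-1|=|3mk-2|>|3k-1|,
\end{equation}
as one checks separately for $k\geq1$ and $k\leq0$. So the level $1-mk$ does not occur in $\Ext^1(E,E)$, and
\begin{equation}
\Ext^2(E,E)_{mk}=0\qquad(m\geq2).\label{unob}
\end{equation}

Pick a 1-cocycle $\phi$ of level $k$ which is not exact. We solve the relations by a power series
\begin{equation}
E_a(t)=E_a+t\phi_a+t^2\phi^{(2)}_a+\cdots,
\end{equation}
with $\phi^{(m)}$ of level $mk$. Suppose the terms below order $m\geq2$ solve the relations modulo $t^m$. The coefficient of $t^m$ in $\partial_aW$ is then a 2-cochain of level $mk$. It is closed because of the identity $\sum_a[a,\partial_aW]=0$, and so it is exact by (\ref{unob}). We can therefore choose $\phi^{(m)}$ to cancel it.

Let $E_m$ be $E\otimes\C[t]/(t^m)$, with the arrows acting by $E_a(t)$. The powers of $t$ filter it by $m$ copies of $E$. Write a nonzero module map $E\to E_m$ as $t^j(f_0+tf_1+\cdots)$ with $f_0\neq0$. At leading order $f_0$ is an endomorphism of $E$, and hence a scalar. If $j\leq m-2$, the next order gives
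\begin{equation}
f_0\phi_a=f_1E_a-E_af_1,
\end{equation}
which would make $\phi$ exact. Thus $j=m-1$, and $\dim\Hom(E,E_m)=1$.

\section*{Appendix B: Single Node Flops}
\renewcommand{\theequation}{B.\arabic{equation}}\setcounter{equation}{0}

Here we determine when one atom can be melted by a single node flop. Let $I$ be a molten crystal and set $L=S_F$ and $L'=I$ in (\ref{complex}). The complex splits into finite complexes $K_v(I)$, one for each site $v$ of color $F$. The four terms of $K_v(I)$ are spanned by those of the sites
\begin{equation}
v-\kappa,\qquad v-\kappa+a\ \ (s(a)=F),\qquad v-b\ \ (t(b)=F),\qquad v\label{sites}
\end{equation}
which lie in $U$. Each of these sites can be reached from $v-\kappa$ by a path, and each leads to $v$ by a path.

By (\ref{serre}), the cohomology of these complexes is dual to $\Ext^*(I,S_F)$. In particular $K_v(P)$ is exact unless $v=0$. Call $v$ active if $K_v(I)$ is not exact. We need three observations.
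\begin{enumerate}
\item If $v\notin U$ then $K_v(I)=0$. If $v-\kappa\in U$ then $K_v(I)=K_v(P)$ is exact. So each line $v+\Z\kappa$ contains at most one active site.
\item If $\pi$ is nonempty and $v$ is active, then one of the sites (\ref{sites}) lies in $\pi$. Otherwise we would have $K_v(I)=K_v(P)$ with $v\neq0$.
\item If $m$ is a minimal atom of $U$, then $K_m(I)$ is one dimensional. It contributes the map $I\to S_F$ whose kernel is the crystal with $m$ melted.
\end{enumerate}
Suppose the node $F$ of a minimal atom $m$ has no loops. It follows that $\T_{S_F}$ melts exactly $m$, provided no active site of color $F$ lies off the line $m+\Z\kappa$.

Now fix a molten crystal and melt its atoms one at a time. By the second observation, all active sites of the intermediate crystals lie in a finite set which does not depend on $n$. On the $n\times n$ unit cell, two sites have the same color only if their faces differ by an element of $n\Z^2$. For large $n$, two sites of this finite set with the same color thus lie on the same line, and the quiver has no loops. Every step is then a single node flop.

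For $\C^3/\Z_n\times\Z_n$ with $n\geq2$ there are no loops, and we can be precise. Define the spread of a vector as its largest coordinate minus its smallest. An element of $M$ which is not a multiple of $\kappa=(1,1,1)$ has spread at least $n$.

Melting the first box is always a single node flop, so let $\pi$ be nonempty and put $\pi'=\pi\cup\{m\}$. An active site has the form $v=p+\epsilon$ with $p\in\pi$ and $\epsilon\in\{0,1\}^3$. Monotone lattice paths from the coordinatewise minimum of $p$ and $m$ to these two boxes lie in $\pi'$. Together they contain $|p-m|_1+1$ boxes. Hence
\begin{equation}
\mathrm{spread}(v-m)\leq|p-m|_1+1\leq|\pi'|.\label{spread}
\end{equation}
If $|\pi'|<n$, no active site can obstruct the flop.

If $|\pi'|=n$, an obstruction requires equality throughout (\ref{spread}). Then $\pi'$ is the union of the two paths, so they start at the origin and run along coordinate axes. After permuting the axes, $m=(r,0,0)$ and $p=(0,s,0)$ with $r\geq1$ and $r+s=n-1$. The vector
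\begin{equation}
v-m=(-r+\epsilon_1,\ s+\epsilon_2,\ \epsilon_3)
\end{equation}
must have spread $n$ and congruent coordinates, so each coordinate equals $-r$ or $s+1$. Since $0\leq\epsilon_3\leq1$, this forces $s=0$. Thus $\pi'$ is a straight column, and every other plane partition with at most $n$ boxes is reached by single node flops.

\begin{thebibliography}{99}
\bibitem{ORV} A. Okounkov, N. Reshetikhin and C. Vafa, ``Quantum Calabi-Yau and classical crystals,'' hep-th/0309208.
\bibitem{INOV} A. Iqbal, N. Nekrasov, A. Okounkov and C. Vafa, ``Quantum foam and topological strings,'' hep-th/0312022.
\bibitem{Sz} B. Szendr\H{o}i, ``Non-commutative Donaldson-Thomas theory and the conifold,'' arXiv:0705.3419.
\bibitem{MR} S. Mozgovoy and M. Reineke, ``On the noncommutative Donaldson-Thomas invariants arising from brane tilings,'' arXiv:0809.0117.
\bibitem{OY} H. Ooguri and M. Yamazaki, ``Crystal melting and toric Calabi-Yau manifolds,'' arXiv:0811.2801.
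\bibitem{HV} J. J. Heckman and C. Vafa, ``Crystal melting and black holes,'' hep-th/0610005.
\bibitem{CJ} W.-y. Chuang and D. L. Jafferis, ``Wall crossing of BPS states on the conifold from Seiberg duality and pyramid partitions,'' arXiv:0810.5072.
\bibitem{AS} M. Aganagic and K. Schaeffer, ``Wall crossing, quivers and crystals,'' arXiv:1006.2113.
\bibitem{IR} O. Iyama and I. Reiten, ``Fomin-Zelevinsky mutation and tilting modules over Calabi-Yau algebras,'' math/0605136.
\bibitem{DW} W. Donovan and M. Wemyss, ``Noncommutative deformations and flops,'' arXiv:1309.0698.
\bibitem{CBK} W. Crawley-Boevey and Y. Kimura, ``On deformed preprojective algebras,'' arXiv:2108.00795.
\bibitem{Go} M. Godinho, ``A twist on ring morphisms and crepant contractions,'' arXiv:2410.24030.
\bibitem{BIRS} A. B. Buan, O. Iyama, I. Reiten and J. Scott, ``Cluster structures for 2-Calabi-Yau categories and unipotent groups,'' math/0701557.
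\bibitem{JK} G. James and A. Kerber, \textit{The Representation Theory of the Symmetric Group}, Addison-Wesley (1981).
\bibitem{BG} S. Bachhuber and A. Gholampour, ``$G$-equivariant Hilbert schemes and quadratic forms,'' arXiv:2610.12736.
\bibitem{Da} B. Davison, ``Consistency conditions for brane tilings,'' arXiv:0812.4185.
\bibitem{Ke} B. Keller, ``Calabi-Yau triangulated categories,'' in \textit{Trends in Representation Theory of Algebras and Related Topics}, EMS (2008).
\bibitem{ST} P. Seidel and R. Thomas, ``Braid group actions on derived categories of coherent sheaves,'' Duke Math. J. \textbf{108} (2001) 37.
\bibitem{RS} R. Ramkumar and A. Sammartano, ``On the tangent space to the Hilbert scheme of points in $\mathbb P^3$,'' arXiv:1910.07662.
\bibitem{BCZ} E. Barnard, A. Carroll and S. Zhu, ``Minimal inclusions of torsion classes,'' arXiv:1710.08837.
\bibitem{DIRRT} L. Demonet, O. Iyama, N. Reading, I. Reiten and H. Thomas, ``Lattice theory of torsion classes: beyond $\tau$-tilting theory,'' arXiv:1711.01785.
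\bibitem{BKT} P. Baumann, J. Kamnitzer and P. Tingley, ``Affine Mirkovi\'c-Vilonen polytopes,'' arXiv:1110.3661.
\bibitem{Fei} J. Fei, ``Combinatorics of $F$-polynomials,'' arXiv:1909.10151.
\bibitem{Wr} E. M. Wright, ``Asymptotic partition formulae I. Plane partitions,'' Quart. J. Math. \textbf{2} (1931) 177.
\bibitem{ES} G. Ellingsrud and S. A. Str\o mme, ``On the homology of the Hilbert scheme of points in the plane,'' Invent. Math. \textbf{87} (1987) 343.
\end{thebibliography}

\end{document}
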